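# A Short Proof for Persuasion in Veto Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim and Van Weelden characterize how an agenda setter should persuade a veto player with quadratic loss: she either reveals nothing or reveals whether his ideal point clears a cutoff. We give an elementary, self-contained proof of the full characterization. Every nondecreasing line above the concave part of her indirect utility yields a bound on her payoff, and one directional derivative shows that a binary experiment attains the least such bound. No duality theorem, mean-preserving contraction or single-crossing argument is needed. The same proof covers several veto players.

## 1 Introduction

An agenda setter who needs another player's consent can often influence what that player knows. A ministry seeking approval for a reform, for instance, may also commission the study on which the reform is judged. Kim, Kim and Van Weelden (2025; henceforth KKV) model this by adding Bayesian persuasion (Kamenica and Gentzkow 2011) to the veto game of Romer and Rosenthal (1978). Their main result is that, when Vetoer's loss is quadratic, Proposer does best with either no information or a binary cutoff experiment. The result says when each case occurs and locates the cutoff. It also implies that the order of proposal and persuasion is irrelevant. This paper gives a short proof of all these statements.

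KKV's proof has three ingredients. Blackwell's (1953) theorem turns the problem into an infinite-dimensional program over mean-preserving contractions of the prior. Two theorems of Dworczak and Martini (2019) supply sufficient and necessary conditions for solving that program. Finally, a cutoff meeting those conditions is constructed by showing that a tangency point and a conditional mean move in opposite directions and cross.

We replace all three by a minimization over two real numbers. Take any nondecreasing line $\ell$ lying above Proposer's gain at nonnegative posterior means. Iterated expectations show that she cannot gain more than $\mathbb E[\max\{\ell(\theta),0\}]$, where $\theta$ is Vetoer's ideal point. Choose the line that makes this bound smallest. Its first-order condition says that revealing the sign of $\ell(\theta)$ attains the bound. KKV's two conditions then describe the two possible positions of this line.

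The closest earlier work besides KKV concerns upper censorship with a convex-concave objective (Kolotilin 2018; Kolotilin, Mylovanov and Zapechelnyuk 2022). The latter paper has the simplest earlier argument we know for a result of this type. It locates the cutoff by analyzing a first-order condition and then verifies optimality by a short linear programming argument. Its objective is smooth, whereas the present one has one or two kinks. In our proof, finding the solution and verifying it are the same step. That step never varies a cutoff, never studies how a conditional mean moves, and has no separate cases for kinks or corner solutions. It does not even use the ordering of the states, which is why it extends to several vetoers.

Some of our ideas are borrowed. The upper bound is the weak duality inequality of Kolotilin (2018) and Dworczak and Martini (2019), applied to the piecewise linear function that KKV use. Starting from a solution of the dual problem is the strategy of Dizdar and Kováč (2020), who work with general price functions; see also Dworczak and Kolotilin (2024). Minimizing an expected positive part and perturbing the minimizer is a familiar device in hypothesis testing (Cvitanić and Karatzas 2001). Our contribution is to observe that this device, applied to lines, delivers the whole characterization. We invoke no result from these papers.

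Section 2 sets out the model and Section 3 derives Proposer's indirect utility. Section 4 shows the method in an example, and Section 5 states the characterization. Section 6 allows several vetoers and Section 7 concludes. The proofs are in Appendix A.

## 2 Model

The model is KKV's. Proposer (she) offers a policy $p\geq0$. Vetoer (he) either accepts it or keeps the status quo $0$. If policy $a$ results, Vetoer receives $-(\theta-a)^2$ and Proposer receives
$$u(a)=c(1)-c(|1-a|),$$
where $c$ is strictly increasing, convex and twice continuously differentiable, with $c(0)=0$. We have added the constant $c(1)$ to KKV's payoff so that the status quo is worth zero. This affects none of the conditions below.

Neither player knows $\theta$. It has a continuous, strictly positive density on $\Theta=[\underline\theta,\overline\theta]$, where $\overline\theta>0$. Proposer may choose any experiment, that is, any signal jointly distributed with $\theta$, and Vetoer sees its realization. There are two timings.

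- *Persuasion first:* the proposal may depend on the realization.
- *Proposal first:* it may not.

We write $\mu=\mathbb E[\theta]$ for the prior mean and $X$ for the posterior mean generated by an experiment. We also write $x^+=\max\{x,0\}$.

## 3 Vetoer's Decision and Proposer's Indirect Utility

Accepting $p$ changes Vetoer's payoff by $\theta^2-(\theta-p)^2=p(2\theta-p)$. As in KKV, he accepts when indifferent. Taking expectations gives their acceptance rule.

**Lemma 1.** *At posterior mean $s$, a proposal $p>0$ is accepted exactly when $p\le 2s$.*

If $\mu\ge1/2$, Proposer obtains her ideal policy without any experiment. Like KKV, we set this case aside.

**Assumption 1.** $\mu<1/2$.

By Lemma 1, the best policy Proposer can obtain at posterior mean $s$ is $\min\{2s^+,1\}$. It is worth
$$
U(s)=\begin{cases}0&\text{if } s\le0,\\ c(1)-c(1-2s)&\text{if } 0<s<1/2,\\ c(1)&\text{if } s\ge1/2.\end{cases}
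$$
Under persuasion first she therefore chooses an experiment to maximize $\mathbb E[U(X)]$. The function $U$ is nondecreasing, positive on $(0,\infty)$, concave on $[0,\infty)$ and differentiable on $(0,1/2)$. Its right derivative at $0$ is finite.

## 4 Illustration: Bounding the Value of Persuasion

Let $c$ be quadratic, so that $U(s)=4s(1-s)$ on $[0,1/2]$, and let $\theta$ be uniform on $[-2,1]$. This is an instance of KKV's leading example.

**A binary experiment.** Since $\mu=-1/2$, no information yields $0$. Suppose Proposer instead reveals whether $\theta\ge-1/3$. The answer is yes with probability $4/9$, and the posterior mean is then $1/3$. She earns $\frac49\cdot\frac89=\frac{32}{81}$.

**A matching bound.** The line $\ell(s)=\frac43\left(s+\frac13\right)$ is tangent to $U$ at $1/3$, so it lies above $U$ on $[0,\infty)$. Imagine paying Proposer $\ell(\theta)$, in place of her true payoff, whenever the status quo is overturned. Under any experiment this weakly raises her expected payoff. Yet even if she could dictate the states in which she is paid, she would collect only $\mathbb E[\ell(\theta)^+]=\frac{32}{81}$. The binary experiment is therefore optimal.

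In general there is no need to guess either the line or the experiment, as we now show.

## 5 Main Characterization

### 5.1 Persuasion First

Call a nondecreasing affine function $\ell$ a **ceiling** if $\ell\ge U$ on $[0,\overline\theta]$, and define
$$B(\ell)=\mathbb E[\ell(\theta)^+].$$

**Lemma 2.**

*(i) If $\ell$ is a ceiling, no experiment yields more than $B(\ell)$.*

*(ii) Some ceiling $\ell$ minimizes $B$. For this ceiling, the event $A=\{\ell(\theta)\ge0\}$ has positive probability, and $m=\mathbb E[\theta\mid A]$ satisfies $m>0$ and $\ell(m)=U(m)$. Revealing only whether $A$ occurs yields $B(\ell)$, and so is optimal.*

*(iii) In every optimal experiment, $\{X>0\}=A$ up to a null event.*

The reason for (ii) is as follows. To first order, a small change in the line changes $B$ only through the line's average over $A$, which is its height at $m$. If the line passed strictly above $U$ at $m$, we could lower it there by moving it toward a tangent, and the bound would fall. So the best line touches $U$ at $m$, and pooling the states in $A$ earns the entire bound.

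Either the best line is nonnegative on all of $\Theta$, or it crosses zero inside $\Theta$. These two cases give KKV's main result, their Proposition 1.

**Proposition 1.** *Under persuasion first, revealing nothing is optimal if and only if $\mu>0$ and*
$$U(\underline\theta)\le U(\mu)+U'(\mu)(\underline\theta-\mu).\tag{1}$$
*Otherwise, exactly one number $s_*\le0$ satisfies*
$$U(s)\le U(s_*)+\frac{U(\mathbb E[\theta\mid\theta\ge s_*])-U(s_*)}{\mathbb E[\theta\mid\theta\ge s_*]-s_*}\,(s-s_*)\quad\text{for all }s\in[s_*,\overline\theta].\tag{2}$$
*This number exceeds $\underline\theta$, and revealing only whether $\theta\ge s_*$ is optimal.*

KKV leave the requirement $\mu>0$ out of their statement, although they note in a footnote that no information is suboptimal when $\mu\le0$. The requirement cannot be dropped. In the example of Section 4, inequality (1) reads $0\le0$, yet information is strictly valuable.

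### 5.2 Proposal First

The optimal experiment leads to only one positive policy, which Proposer can just as well announce in advance. This gives KKV's Proposition 2.

**Proposition 2.** *The experiment in Proposition 1 is also optimal under proposal first, and gives the same payoff. The accompanying proposal is $2\mu$ when revealing nothing is optimal, and $2\mathbb E[\theta\mid\theta\ge s_*]$ otherwise.*

### 5.3 Discussion of Assumptions

The proofs use neither a density nor the second derivative of $c$. They apply as written to any atomless prior with support $\Theta$ and any differentiable, strictly increasing, convex $c$. Lemma 2 needs only supporting lines to $U$, so the kink at $1/2$ that arises when $c'(0)>0$ requires no attention. Differentiability serves only to express the tangent in (1).

## 6 Several Vetoers

Suppose now that there are $n$ vetoers with quadratic losses. Their ideal points $\theta=(\theta_1,\dots,\theta_n)\in\Theta^n$ have a joint density, with arbitrary correlation, and are all positive with positive probability. The experiment is public, and a proposal passes exactly when every vetoer weakly prefers it to the status quo. At a vector $s$ of posterior means, Proposer's indirect utility is $U(\min_i s_i)$.

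The states are no longer ordered, so there is no given family of cutoffs to search through. Minimizing over ceilings works just as before.

**Proposition 3.** *There are weights $\lambda_i\ge0$ summing to one and a number $t\le0$ such that revealing only whether $\sum_i\lambda_i\theta_i\ge t$ is optimal under both timings. (This experiment may be uninformative.) The two timings give Proposer the same payoff.*

## 7 Conclusion

The solution to KKV's problem is described by a single line, the one that gives the least upper bound on Proposer's payoff. The line's zero is the cutoff, and the proposal is twice the posterior mean at which it touches her indirect utility. She reveals nothing when the line is nonnegative in every state.

## Appendix A: Proofs

**Proof of Lemma 2.** (i) We have $U(X)=0$ when $X\le0$, and $U(X)\le\ell(X)$ when $X>0$. Since $\ell$ is affine and the signal determines whether $X>0$, iterated expectations give
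$$\mathbb E[U(X)]\le\mathbb E[\ell(X)\mathbf 1_{X>0}]=\mathbb E[\ell(\theta)\mathbf 1_{X>0}]\le B(\ell).\tag{3}$$

(ii) The ceilings $\ell(s)=\alpha+\beta s$ form a closed convex set of pairs $(\alpha,\beta)\in\mathbb R_+^2$. This set contains $(c(1),0)$ but not $(0,0)$. The function $B$ is continuous on it and is at least $\alpha\Pr(\theta>0)+\beta\,\mathbb E[\theta^+]$, so a minimizer $\ell$ exists. Because $\ell$ has at most one zero, $\ell(\theta)\ne0$ almost surely. Also $\Pr(A)\ge\Pr(\theta>0)>0$.

Let $h$ be the right tangent to $U$ at $m^+$. It is a ceiling by concavity. Moreover $h(m)\le U(m)$: equality holds if $m\ge0$, and $h(m)\le h(0)=0$ otherwise. For $\varepsilon\in[0,1]$ the line $\ell+\varepsilon(h-\ell)$ is a ceiling, so minimality gives
$$
0\le\frac{d}{d\varepsilon}B\big(\ell+\varepsilon(h-\ell)\big)\Big|_{\varepsilon=0+}
=\mathbb E\big[(h(\theta)-\ell(\theta))\mathbf 1_A\big]
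=\Pr(A)\big(h(m)-\ell(m)\big).\tag{4}
$$
We may differentiate under the expectation because $\ell(\theta)\ne0$ almost surely and the difference quotients are bounded by $|h(\theta)-\ell(\theta)|$.

Thus $U(m)\ge h(m)\ge\ell(m)=B(\ell)/\Pr(A)>0$. It follows that $m>0$, and then that $\ell(m)=U(m)$, since $\ell$ is a ceiling. Revealing whether $A$ occurs yields at least $\Pr(A)U(m)=B(\ell)$, and by (i) no experiment yields more.

(iii) For the minimizing $\ell$, an optimal experiment makes the last inequality in (3) an equality. As $\ell(\theta)\ne0$ almost surely, this forces $\{X>0\}=A$ up to a null event. ∎

**Proof of Proposition 1.** Take $\ell$, $A$ and $m$ from Lemma 2, and note that $U\le\ell^+$ on $\Theta$.

*No information.* Suppose $\mu>0$ and (1) holds. The tangent $h$ to $U$ at $\mu$ is then a ceiling that is nonnegative on $\Theta$. Hence $B(h)=h(\mu)=U(\mu)$, and revealing nothing is optimal by Lemma 2(i).

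Conversely, suppose revealing nothing is optimal. Its posterior mean is constant, so Lemma 2(iii) gives $\Pr(A)=1$. Hence $\ell(\underline\theta)\ge0$ and $\mu=m>0$. The ceiling $\ell$ touches $U$ at $\mu\in(0,\min\{1/2,\overline\theta\})$, so it is the tangent there. The inequality $U(\underline\theta)\le\ell(\underline\theta)$ is then (1).

*The cutoff.* If revealing nothing is not optimal, then $\Pr(A)<1$, so $\ell(\underline\theta)<0\le\ell(0)$. Let $s_*\in(\underline\theta,0]$ be the zero of $\ell$. Then $A=\{\theta\ge s_*\}$, so revealing whether $\theta\geq s_*$ is optimal. Since $\ell$ agrees with $U$ at $s_*$ and at $m$, the right-hand side of (2) is $\ell(s)$, and (2) holds.

*Uniqueness.* Suppose (2) also holds with $t\le0$ in place of $s_*$. Its right-hand side is then a ceiling $h$ with $h(t)=0$, so
$$B(h)=\Pr(\theta\ge t)\,U(\mathbb E[\theta\mid\theta\ge t]).$$
This is the payoff from revealing whether $\theta\ge t$, which is therefore optimal. For that experiment, $\{X>0\}$ is either empty or $\{\theta\ge t\}$. By Lemma 2(iii) it equals $\{\theta\ge s_*\}$ up to a null event. Since $s_*$ is interior to $\Theta$, we get $t=s_*$. ∎

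**Proof of Proposition 2.** By Lemma 1, no proposal gives more than $U(s)$ at posterior mean $s$. So the bound $B(\ell)$ also applies under proposal first.

We claim that $m\le1/2$. If revealing nothing is optimal, then $m=\mu<1/2$. Otherwise $\ell$ is strictly increasing, and $m>1/2$ would give $\ell(1/2)<\ell(m)=U(m)=U(1/2)$, which is impossible for a ceiling.

Now let Proposer offer $2m$ and reveal whether $A$ occurs. Vetoer accepts on $A$. He vetoes off $A$, where $\theta<0$. Her payoff is $\Pr(A)u(2m)=\Pr(A)U(m)=B(\ell)$. ∎

**Proof of Proposition 3.** Put $\widehat U(s)=U(\min_i s_i)$. A ceiling is now a function $\ell(s)=\alpha+\beta\cdot s$ with nonnegative coefficients such that $\ell\ge\widehat U$ on $[0,\overline\theta]^n$. Inequality (3) holds for $\widehat U$, with $\{\min_iX_i>0\}$ in place of $\{X>0\}$.

The ceilings again form a nonempty closed convex set that excludes zero. A minimizer $\ell$ of $B$ exists because $B(\ell)\ge\mathbb E[(\alpha+\beta\cdot\theta)\mathbf 1_{\min_i\theta_i>0}]$, which is a linear form in $(\alpha,\beta)$ with strictly positive coefficients. The joint density ensures that $\ell(\theta)\neq0$ almost surely. The event $A=\{\ell(\theta)\geq 0\}$ contains $\{\min_i\theta_i>0\}$, so it has positive probability.

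Let $m=\mathbb E[\theta\mid A]$, let $m_j$ be its smallest coordinate, and let $h_0$ be the right tangent to $U$ at $m_j^+$. Then $h(s)=h_0(s_j)$ is a ceiling with $h(m)\le\widehat U(m)$. By (4), $\Pr(A)\widehat U(m)\ge\Pr(A)\ell(m)=B(\ell)$. Proposing $\min\{2m_j^+,1\}$ and revealing whether $A$ occurs therefore attains the bound, which applies to both timings.

If $\beta\ne0$, take $\lambda=\beta/\sum_i\beta_i$ and $t=-\alpha/\sum_i\beta_i$. If $\beta=0$, then $A$ always occurs, and any weights will do with $t=\min\{\underline\theta,0\}$. ∎
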